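\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[There is no counting quantum local lemma]{Ground spaces with nearly full entropy: there is no counting quantum local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Lov\'asz local lemma says that projectors of small relative rank, each overlapping few others, have a common kernel of nearly full entropy. For classical and for commuting constraints, a hypothesis of this kind also allows the dimension of the kernel to be approximated efficiently. We show that for general projectors no such hypothesis suffices. For every $q$, it is NP-hard to approximate the dimension within an exponential factor for two-site projectors of relative rank below $1/q$ on graphs of maximum degree $3$. The same holds for rank one projectors on between $k$ and $2k$ qubits with each qubit in at most $2k+1$ of them, whereas classical counting remains easy up to degrees exponential in $k$. The hard instances have a constant spectral gap. We also construct, for every $d\geq 2$, translation-invariant nearest neighbor systems on $\zz^d$ whose entropy is arbitrarily close to full and which have more than one ground state of maximal entropy. This is impossible if $d=1$ or if the projectors commute.
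\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A constraint system consists of a set of sites, a finite alphabet $A$, and a list of local rules. In the classical setup, each rule forbids some patterns of letters on a few sites, and the object of interest is the set of configurations obeying every rule. In the quantum setup, each site carries the vector space $\cc^A$, each rule forbids a subspace on a few sites, and the object of interest is the space of vectors orthogonal to everything forbidden, called the ground space. (Precise definitions are in Section~\ref{defns}.) In both setups one first asks whether there are any solutions, and then how many there are. Both questions are intractable in general, so it is natural to look for conditions on the rules which make them manageable.

Classically, the best known condition is that of the Lov\'asz local lemma \cite{EL}. If each rule forbids a proportion at most $p$ of the patterns on its sites and overlaps at most $D$ other rules, then solutions exist as soon as $ep(D+1)\leq 1$. Beginning with the work of Moitra \cite{Mo}, it has been understood that when $p$ is a little smaller, the solutions can also be approximately counted and sampled in polynomial time; see \cite{JPV}, \cite{HWY}, \cite{WY}. Such results are known as counting local lemmas. They have a counterpart in symbolic dynamics: Pavlov \cite{P} showed that a nearest neighbor $\zz^d$ shift of finite type whose entropy is close enough to $\log|A|$ has a unique measure of maximal entropy. In each case, the content is that rules which forbid very little cannot create long-range order.

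The existence statement survives in the quantum setup, with the same constants and with $p$ now a relative rank. This is the quantum local lemma of Ambainis, Kempe and Sattath \cite{AKS}, whose sharp form was found in \cite{SMLM} and \cite{HLSZ}. Gily\'en and Sattath \cite{GS} showed that a ground state can be prepared efficiently if there is also a spectral gap. Much less is known about counting. Mann and Waite \cite{MW} approximate the dimension of the ground space for small $p$ when the rules commute, but their results for general rules need additional hypotheses. This leaves open whether there is a counting quantum local lemma, that is, whether some condition $p\leq p_0(D)$ is by itself enough.

Our main result is that the answer is no, unless $\mathrm{P}=\mathrm{NP}$. With $D=4$ and $p$ as small as one likes, it is NP-hard to approximate the dimension even within a factor exponential in the number of sites. It is also hard to prepare the uniform mixture of ground states, and to approximate the partition function at a fixed positive temperature. For rank one rules on about $k$ qubits, hardness sets in by the time each qubit is in $2k+1$ rules. To our knowledge, the only hardness results previously available in the local lemma regime were classical ones, which need degrees of order $2^{k/2}$ \cite{BGGGS}.

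Our construction has a parallel in \cite{P}. There the alphabet is divided into many good letters and a few bad ones, and the weight of a bad pattern is found by counting the ways to replace it with good letters. We make a similar division and a similar count for ground spaces. Classically, every site of a bad cluster is replaced, and so large clusters are exponentially rare. In a superposition, however, one bad letter can be spread along a path of any length. Only that letter has to be replaced, so its weight does not decay with the length of the path, although it may conflict with other bad letters at every site of the path. The result is a hard-core gas with small activity and arbitrarily large degree. In the last section of \cite{P}, the hard-core gas is likewise realized with nearly full entropy, but the large degree has to come from a large dimension $d$. Spreading supplies it for free.

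For the same reason, Pavlov's theorem has no quantum version. For every $d\geq2$, we give translation-invariant nearest neighbor systems with entropy arbitrarily close to $\log|A|$ and at least two ground states of maximal entropy.

The paper is arranged as follows. Section~\ref{defns} contains definitions and two lemmas for computing ground spaces. In Section~\ref{main} we state and prove the main result, and in Section~\ref{lattice} we construct the translation-invariant examples. Section~\ref{comparison} compares our results with the known sufficient conditions for counting and for uniqueness, and extends the theorem of \cite{P} to commuting projectors. In Section~\ref{optimal} we show that $d=1$ is the only dimension in which nearly full entropy always forces uniqueness.

\section{Definitions and preliminaries}\label{defns}

Throughout, $A$ is a finite alphabet of size $q\geq2$. For a finite set $V$ of sites, the space $(\cc^A)^{\otimes V}$ has an orthonormal basis $\ket{x}$ indexed by the \textbf{configurations} $x\in A^V$. All projectors are orthogonal, and logarithms are natural.

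\begin{definition}
An \textbf{instance} consists of a set $V$ of $N$ sites and projectors $\Pi_1,\dots,\Pi_m$. Each $\Pi_i$ acts on the sites of a set $V_i\subseteq V$, its \textbf{support}, and is extended by the identity to the other sites. The \textbf{Hamiltonian} is $H=\sum_i\Pi_i$, and the \textbf{ground space} is $K=\ker H=\bigcap_i\ker\Pi_i$.
\end{definition}

\begin{definition}
The \textbf{rank} of $\Pi_i$ is its rank on $(\cc^A)^{\otimes V_i}$, and its \textbf{relative rank} is this number divided by $q^{|V_i|}$. A \textbf{$(p,D)$-instance} is one in which every relative rank is at most $p$ and every support meets at most $D$ others.
\end{definition}

If all projectors are diagonal, then $\dim K$ is the number of solutions of a classical constraint system. The quantum local lemma says that for small $p$, the entropy $\log\dim K$ is nearly full whether or not they are diagonal.

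\begin{theorem}[\cite{AKS}]\label{QLLL}
Every $(p,D)$-instance with $ep(D+1)\leq1$ satisfies $\dim K\geq q^N(1-ep)^m$.
\end{theorem}

\begin{definition}[\cite{GS}]
The \textbf{uniform gap} of an instance is the least nonzero eigenvalue of any of the operators $\sum_{i\in S}\Pi_i$, $S\subseteq\{1,\dots,m\}$.
\end{definition}

We will also consider infinite systems. Write $Q_n=\{1,\dots,n\}^d$, and let $e_1,\dots,e_d$ be the standard basis of $\zz^d$.

\begin{definition}
A \textbf{nearest neighbor $\zz^d$ system} $\Pi$ consists of $d$ projectors on $\cc^A\otimes\cc^A$, the $i$th of which is placed on every edge $(v,v+e_i)$. For a box $Q$, let $K_Q$ be the ground space of the projectors on the edges inside $Q$. The \textbf{entropy} of $\Pi$ is
\[
h(\Pi)=\lim_{n\to\infty}n^{-d}\log\dim K_{Q_n}.
\]
\end{definition}

By subadditivity, the limit exists and equals the infimum. We consider only systems in which every $K_Q$ is nonzero.

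An \textbf{invariant state} $\varphi$ is a consistent, translation-invariant family of density matrices $\varphi_Q$ on the finite subsets of $\zz^d$. Its \textbf{entropy} is $h(\varphi)=\lim n^{-d}S(\varphi_{Q_n})$, where $S$ is von Neumann entropy. This limit is also an infimum, and $h$ is affine and upper semicontinuous on the compact convex set of invariant states. The extreme points of that set are called \textbf{ergodic}; in an ergodic state, the spatial averages of a local observable have variance tending to $0$. See \cite{BR} for these facts.

\begin{definition}
An invariant state $\varphi$ is a \textbf{ground state} of $\Pi$ if every $\varphi_Q$ is supported in $K_Q$. It is a \textbf{ground state of maximal entropy} if also $h(\varphi)=h(\Pi)$.
\end{definition}

Every ground state has $h(\varphi)\leq h(\Pi)$, and equality is always attained. Indeed, tile $\zz^d$ by copies of $Q_n$, put the maximally mixed state of $K_{Q_n}$ on each, and average over translations. The result has entropy at least $h(\Pi)$ and gives each projector expectation at most $1/n$. Any limit point of these states is a ground state of maximal entropy.

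All of our examples are of a special form, for which the ground space can be found by counting. Call an instance \textbf{elementary} if the range of each projector is spanned by vectors of the forms $\ket{u}$ and $\ket{u}-\ket{u'}$, where $u\neq u'$ are patterns on its support. In the first case we call $u$ \textbf{forbidden}. In the second we call the replacement of $u$ by $u'$, or of $u'$ by $u$, a \textbf{move}. The moves partition the configurations into \textbf{classes}. A class is \textbf{admissible} if none of its members contains a forbidden pattern, and its \textbf{class vector} is the normalized sum of $\ket{x}$ over its members $x$. The next lemma is standard in the study of stoquastic Hamiltonians; compare \cite{BT}.

\begin{lemma}\label{classes}
For an elementary instance, the class vectors of the admissible classes form an orthonormal basis of $K$.
\end{lemma}

\begin{proof}
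A vector $\sum_x\psi(x)\ket{x}$ lies in $K$ if and only if $\psi$ is unchanged by every move and vanishes on every configuration containing a forbidden pattern.
\end{proof}

Fix a word $b$ over $A$ of length $\ell\geq1$ which is \textbf{unbordered}, meaning that no nonempty proper prefix of $b$ is also a suffix. We call $b$ the \textbf{bad word}, and call a word \textbf{good} if it does not contain $b$. Let $f(s)$ be the number of good words of length $s$, with $f(s)=0$ for $s<0$.

\begin{definition}
A \textbf{wire} of length $L$ is the instance on the sites $1,\dots,L$ which has, on every interval of $\ell+1$ sites and for every $a\in A$ with $ab\neq ba$, the projector onto the span of $\ket{ab}-\ket{ba}$.
\end{definition}

So a move slides a copy of $b$ past one letter. For $\ell=1$ this is the motion of holes through a fixed sequence of spins which is familiar from the $t$--$J_z$ chain \cite{BO}.

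\begin{lemma}\label{wire}
A wire of length $L\geq\ell$ has exactly the following classes.

{\rm(a)} There are $f(L)$ \textbf{vacant} classes, each consisting of a single good word.

{\rm(b)} There are $\sum_{j\geq1}f(L-j\ell)$ \textbf{occupied} classes. Every word in an occupied class contains $b$, and for each interval of $\ell$ sites, some word in the class has $b$ on that interval.

Moreover, there are at least $q^{-\ell}f(L)$ occupied classes.
\end{lemma}

\begin{proof}
Given a word $u$, delete occurrences of $b$ one at a time until a good word $\bar u$ remains. We claim that $\bar u$ does not depend on the choices made. Since $b$ is unbordered, two different occurrences are disjoint. So if $u_1$ and $u_2$ come from deleting two different occurrences, then deleting both gives a word which can be reached from each of $u_1$ and $u_2$. The claim follows by induction on the length.

The words $xaby$ and $xbay$ both reduce to $xay$ in one deletion, so moves do not change $\bar u$. Conversely, we show by induction on the length that $u$ is connected by moves to $b^j\bar u$, where $j$ is the number of deletions. If $u=xby$, sliding $b$ to the left gives $bxy$. By induction $xy$ is connected to $b^{j-1}\bar u$, and the same moves can be made behind the prefix $b$.

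The classes therefore correspond to the good words of lengths $L-j\ell$, $j\geq0$. Those with $j=0$ are as in (a). If $j\geq1$, then no word of the class is good, and the first copy of $b$ in $b^j\bar u$ can be slid to any position. Finally, a prefix of a good word is good, so $f(L)\leq q^\ell f(L-\ell)$.
\end{proof}

The following example shows what goes wrong with the classical reasoning.

\begin{example}\label{onewire}
Let $b$ be a single letter, so that there are $g=q-1$ good letters and $f(s)=g^s$. A wire has $\dim K=g^L(1+\lambda)$, where $\lambda=g^{-1}+\dots+g^{-L}$. Each bad letter costs a factor of $g$, which is the number of ways to replace it, however long the wire is. Forbidding $b$ at the last site removes all occupied classes, and so divides the dimension by $1+\lambda$. But if $b$ is already forbidden at the first site, then forbidding it at the last site changes nothing. The influence of one end on the other is small, but does not decay with $L$.
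\end{example}

\section{Hardness of counting in ground spaces of nearly full entropy}\label{main}

This section is devoted to the following theorem.

\begin{theorem}\label{mainresult}
Consider either of the following kinds of instance.

{\rm(i)} For a fixed $q\geq2$: the sites are the vertices of a graph of maximum degree at most $3$, and each edge carries one projector, of relative rank less than $1/q$.

{\rm(ii)} For a fixed $k\geq3$: $q=2$, every projector has rank one and a support of size $k$ or $2k-2$, and every site lies in at most $2k+1$ supports.

For each kind there are constants $c,\gamma,t_0>0$ and a family of instances of that kind with the following properties.

{\rm(A)} It is NP-hard to approximate $\dim K$ within a factor $e^{cN}$.

{\rm(B)} Unless $\mathrm{NP}\subseteq\mathrm{BQP}$, no polynomial time quantum algorithm prepares a state within trace distance $1/2$ of the maximally mixed state on $K$.

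{\rm(C)} Every instance has uniform gap at least $\gamma$, and $\ket{0\cdots0}\in K$.

{\rm(D)} For each fixed $t\geq t_0$, it is NP-hard to approximate $\Tr e^{-tH}$ within a factor $e^{cN}$.
\end{theorem}

Instances of kind (i) are $(1/q,4)$-instances, and those of kind (ii) are $(2^{-k},4k^2-1)$-instances. Both lie far inside the range of Theorem~\ref{QLLL} when $q$ or $k$ is large. Taking $q$ large in (i) answers the question from the introduction.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, there is no $p>0$ such that, for every fixed alphabet, the ground space dimension of $(p,4)$-instances with two-site projectors can be approximated within a constant factor in polynomial time.
\end{corollary}

We treat the two kinds together. For (i), take $A=\{0,\dots,q-1\}$ and $b=1$, so that $\ell=1$. For (ii), take $A=\{0,1\}$ and $b=10^{k-2}$, so that $\ell=k-1$. In both cases $b$ is unbordered and $0^L$ is good.

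Let $\Gamma$ be a graph of maximum degree at most $\Delta$, where $\Delta\geq2$, and put $L=\Delta\ell$. We build an instance $\mathcal I(\Gamma)$ as follows. For each vertex of $\Gamma$, take a wire of length $L$, and divide it into $\Delta$ disjoint \textbf{windows} of $\ell$ consecutive sites. For each edge $uv$ of $\Gamma$, choose a window on the wire of $u$ and a window on the wire of $v$, using no window twice. On the union of these two windows, add the projector $J_{uv}$ onto $\ket{b}\otimes\ket{b}$.

In case (i), the $q-1$ wire projectors on a pair of consecutive sites are mutually orthogonal, and we combine them into one projector of relative rank $(q-1)/q^2$. Each $J_{uv}$ has relative rank $q^{-2}$, and each site is in at most two wire edges and one $J_{uv}$. In case (ii), the wire projectors have supports of size $k$ and the $J_{uv}$ have supports of size $2k-2$. A site lies in at most $k$ intervals of length $k$, each with two projectors, and in at most one $J_{uv}$. So in both cases $\mathcal I(\Gamma)$ is of the required kind.

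The next lemma is the basis of all four parts of the theorem. Write $Z_\Gamma(\lambda)=\sum_I\lambda^{|I|}$, where the sum is over independent sets of $\Gamma$. The \textbf{hard-core distribution} at activity $\lambda$ gives $I$ probability $\lambda^{|I|}/Z_\Gamma(\lambda)$.

\begin{lemma}\label{hardcore}
Let $\lambda=f(L)^{-1}\sum_{j\geq1}f(L-j\ell)$. Then $\lambda\geq q^{-\ell}$, and the ground space of $\mathcal I(\Gamma)$ satisfies
\[
\dim K=f(L)^{|V(\Gamma)|}Z_\Gamma(\lambda).
\]
If the maximally mixed state on $K$ is measured in the basis of configurations, then the set of wires whose words contain $b$ has the hard-core distribution on $\Gamma$ at activity $\lambda$.
\end{lemma}

\begin{proof}
The bound on $\lambda$ is from Lemma~\ref{wire}. The instance is elementary and each move acts within one wire, so a class of $\mathcal I(\Gamma)$ is a product of classes of the wires.

Let $uv$ be an edge of $\Gamma$. If the wires of $u$ and $v$ are both occupied, then by Lemma~\ref{wire} some member of the class has $b$ in both windows of $J_{uv}$. If either wire is vacant, then no member does. So a class is admissible exactly when its occupied wires form an independent set $I$, and for each $I$ there are $f(L)^{|V(\Gamma)|}\lambda^{|I|}$ such classes. The formula now follows from Lemma~\ref{classes}.

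By the same lemma, the maximally mixed state is the uniform mixture of the admissible class vectors. The measurement therefore returns a member of a uniformly random admissible class, and in this member the wires containing $b$ are the occupied ones.
\end{proof}

The important point is that the lower bound on $\lambda$ does not depend on $\Delta$. We exploit this by a standard amplification, as in the hardness result of \cite{LV}. Write $\alpha(F)$ for the largest size of an independent set in a graph $F$. We use the following consequence of the PCP theorem.

\begin{theorem}[see \cite{AK}]\label{apx}
There is $\eta>0$ such that it is NP-hard to estimate $\alpha(F)$ within an additive error $\eta n$ for $n$-vertex graphs $F$ of maximum degree at most $3$.
\end{theorem}

Fix an integer $M\geq q^\ell2^{4/\eta}$. Given such a graph $F$, let $\Gamma$ have vertex set $V(F)\times\{1,\dots,M\}$, with distinct vertices $(u,i)$ and $(v,j)$ adjacent when $u=v$ or $uv$ is an edge of $F$. Take $\Delta=4M-1$. The family in Theorem~\ref{mainresult} consists of the instances $\mathcal I(\Gamma)$ obtained in this way. They have $N=nML$ sites. The numbers $M$, $L$, $f(L)$ and $\lambda$ do not depend on $F$, and we set
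\[
\Lambda=M\lambda\geq2^{4/\eta},\qquad c=\frac{\log2}{2ML}.
\]
The independent sets of $\Gamma$ are obtained by choosing an independent set of $F$ and then one of $M$ copies of each of its vertices. Hence $Z_\Gamma(\lambda)=Z_F(\Lambda)$, and the hard-core distribution on $\Gamma$ projects to the hard-core distribution on $F$ at activity $\Lambda$.

\begin{proof}[Proof of (A)]
We prove hardness for the larger factor $e^{2cN}=2^n$, which is needed in (D). Since $\Lambda\geq1$,
\[
\Lambda^{\alpha(F)}\leq Z_F(\Lambda)\leq2^n\Lambda^{\alpha(F)}.
\]
Suppose that $|y-\log\dim K|\leq n\log2$. By Lemma~\ref{hardcore},
\[
\left|\frac{y-nM\log f(L)}{\log\Lambda}-\alpha(F)\right|\leq\frac{2n\log2}{\log\Lambda}\leq\frac{\eta n}{2}.
\]
So $y$ yields an estimate of $\alpha(F)$ within $\eta n$, and Theorem~\ref{apx} applies.
\end{proof}

\begin{proof}[Proof of (B)]
Measure the prepared state, and let $I$ be the set of $v\in V(F)$ such that one of the wires $(v,i)$ contains $b$. If the state were exactly the maximally mixed state on $K$, then by Lemma~\ref{hardcore}, $I$ would have the hard-core distribution on $F$ at activity $\Lambda$. It would then satisfy $|I|\leq\alpha(F)-\eta n$ with probability at most
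\[
2^n\Lambda^{-\eta n}\leq2^{-3n}\leq1/8.
\]
So for a state within trace distance $1/2$, the set $I$ is independent and larger than $\alpha(F)-\eta n$ with probability at least $3/8$. By repeating, and keeping the largest independent set found, we solve the problem of Theorem~\ref{apx} with bounded error.
\end{proof}

\begin{proof}[Proof of (C)]
The all-zero configuration forms an admissible class by itself, so $\ket{0\cdots0}\in K$.

Consider the sums $T$ of any subset of the projectors of one wire of length $L$. Consider also the operators $T\otimes1+1\otimes T'+J$ on two wires, where $T$ and $T'$ are such sums and $J$ projects onto $\ket b\otimes\ket b$ in some pair of windows. There are finitely many of these matrices, and they do not depend on $F$. Let $\gamma$ be the least of their nonzero eigenvalues.

Fix a subset of the projectors of $\mathcal I(\Gamma)$. Let $H'$ be its sum, and let $T_v$ be the sum of those on the wire $v$. Partition the words on each wire into classes using only the moves from this subset. The span of a product of such classes is invariant under every projector in the subset, and so it suffices to consider $H'$ on one such span. On a single class, the kernel of $T_v$ is spanned by the class vector.

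If every $J_{uv}$ in the subset vanishes on the span, then there $H'=\sum_vT_v$. The terms act on different tensor factors, so every nonzero eigenvalue is at least $\gamma$.

Otherwise, some $J_{uv}$ in the subset does not vanish on the span. On the product of the classes of $u$ and $v$, the kernel of $T_u+T_v$ is spanned by a vector whose coefficients are all positive, and $J_{uv}$ does not annihilate this vector. Hence, on this span,
\begin{equation}\label{conflict}
T_u+T_v+J_{uv}\geq\gamma,
\end{equation}
and so $H'\geq\gamma$.
\end{proof}

\begin{proof}[Proof of (D)]
Clearly $\Tr e^{-tH}\geq\dim K$. For an upper bound, we replace conflicting wires by good words and count preimages, in the manner of \cite{P}. We use the notation from the proof of (C), for the set of all projectors.

For each class $C$ of $\mathcal I(\Gamma)$, choose a maximal matching $\mathcal M$ in the subgraph of $\Gamma$ induced by the occupied wires. On the span of $C$,
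\[
H\geq\sum_{uv\in\mathcal M}(T_u+T_v+J_{uv})+\sum_{w\text{ unmatched}}T_w.
\]
The terms on the right act on different tensor factors. A class of one wire has at most $q^L$ members, so by (\ref{conflict}) the trace of $e^{-tH}$ on this span is at most
\[
\left(q^{2L}e^{-t\gamma}\right)^{|\mathcal M|}\left(1+q^Le^{-t\gamma}\right)^{|V(\Gamma)|}.
\]

Let $C'$ be obtained from $C$ by putting the word $0^L$ on every matched wire. Since $\mathcal M$ is maximal, the remaining occupied wires are independent, and so $C'$ is admissible. Each pair $(C',\mathcal M)$ arises from at most $q^{2L|\mathcal M|}$ classes $C$. Summing over admissible classes $C'$ and over all sets of edges $\mathcal M$ gives
\[
\Tr e^{-tH}\leq\dim K\cdot\left(1+q^{4L}e^{-t\gamma}\right)^{|E(\Gamma)|+|V(\Gamma)|}\leq\dim K\cdot\exp\left(Nq^{4L}e^{-t\gamma}\right),
\]
because $|E(\Gamma)|+|V(\Gamma)|\leq\Delta|V(\Gamma)|\leq N$.

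Choose $t_0>0$ so that $q^{4L}e^{-t_0\gamma}\leq c$. For $t\geq t_0$, an approximation of $\Tr e^{-tH}$ within $e^{cN}$ is an approximation of $\dim K$ within $e^{2cN}$, which was shown to be NP-hard in the proof of (A).
\end{proof}

\section{Nonuniqueness of the ground state of maximal entropy}\label{lattice}

Hardness of counting is usually the sign of a phase transition. In this section we exhibit one in a translation-invariant system.

\begin{theorem}\label{nonunique}
For every $d\geq2$ and $\beta>0$, there is a nearest neighbor $\zz^d$ system $\Pi$, on an alphabet of some size $q$, which has $h(\Pi)>\log q-\beta$ and at least two ground states of maximal entropy.
\end{theorem}

We can no longer lay out wires in advance, so each bad letter will carry its own wire with it. A \textbf{rod} is a set of $r$ consecutive sites in a row or column of $\zz^2$, where $r\geq2$, and a \textbf{packing} is a set of disjoint rods. The rod gas at activity $z$ gives a finite packing $\cR$ the weight $z^{|\cR|}$. Its pressure is
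\[
P(z)=\lim_{n\to\infty}n^{-2}\log\sum_{\cR}z^{|\cR|},
\]
where the sum is over packings inside $Q_n$. We use the following theorem of Disertori and Giuliani.

\begin{theorem}[\cite{DG}]\label{nematic}
If $zr$ and $(zr^2)^{-1}$ are both sufficiently small, then the rod gas at activity $z$ has two distinct translation-invariant Gibbs measures.
\end{theorem}

Removing a rod from a packing is always allowed, and so translation-invariant Gibbs measures are equilibrium states (\cite{Ru}, Theorem 4.2). That is, if $\nu$ is such a measure, with entropy $h(\nu)$ and with $\rho(\nu)$ rods per site, then
\begin{equation}\label{variational}
h(\nu)+\rho(\nu)\log z=P(z).
\end{equation}

Let the alphabet consist of $g$ good letters and $2r$ bad letters $b_{i,j}$, where $i\in\{1,2\}$ and $1\leq j\leq r$. We say that the letter $b_{i,j}$ at the site $v$ \textbf{represents} the rod in direction $e_i$ whose $j$th site is $v$. On the edge $(v,v+e_i)$, place the projector onto the span of the vectors
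\begin{align*}
&\ket{b_{i,j}\,a}-\ket{a\,b_{i,j+1}} &&(j<r,\ a\text{ good}),\\
&\ket{b_{i,j}\,y}\quad\text{and}\quad\ket{y\,b_{i,j+1}} &&(j<r,\ y\text{ bad}).
\end{align*}
Call this system $\Pi$. A move takes a bad letter one step along the rod that it represents, without changing the rod. A pattern is forbidden when such a step is blocked by another bad letter.

\begin{lemma}\label{rods}
The system $\Pi$ has entropy $h(\Pi)=\log g+P(1/g)$.
\end{lemma}

\begin{proof}
Let $Q=Q_n$. The rods represented by the bad letters of a configuration on $Q$ are the same throughout its class. We claim that the class is admissible if and only if no site of $Q$ lies in the rods of two different bad letters.

In a forbidden pattern, the blocking letter sits on a site which lies in both rods. This proves one direction. Conversely, suppose that the rods of two bad letters share a site $u\in Q$. Move the first letter along its rod towards $u$, and then do the same with the second. These paths stay inside $Q$. The letters cannot both arrive, so one of them is blocked, and at that moment the configuration contains a forbidden pattern. This proves the claim.

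Now fix a set $\cR$ of rods which meet $Q$ and are disjoint within $Q$. A class representing $\cR$ is determined by the good letters on the uncovered sites, together with the word of good letters left on each rod when its bad letter is deleted. So there are $g^{|Q|-|\cR|}$ such classes, and by Lemma~\ref{classes},
\[
\dim K_Q=g^{|Q|}\sum_{\cR}g^{-|\cR|}.
\]
Only $O(n)$ rods meet both $Q$ and its complement. The sum therefore differs from the sum over packings inside $Q$ by a factor $e^{O(n)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonunique}]
First let $d=2$. Take $g=\lceil r^{3/2}\rceil$ and $z=1/g$. For large $r$, Theorem~\ref{nematic} applies. Also $P(z)\geq0$, so for large $r$,
\[
\log q-h(\Pi)\leq\log(1+2r/g)<\beta.
\]
It suffices to turn each translation-invariant Gibbs measure $\nu$ of the rod gas into a ground state $\varphi^\nu$ of maximal entropy, in an injective way.

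For a packing $\cR$ of $\zz^2$, define a product state $\varphi^{\cR}$ as follows. Each uncovered site is maximally mixed over the good letters. On each rod, consider the words with exactly one bad letter, which represents that rod. They form $g^{r-1}$ classes, and we give the rod the uniform mixture of the corresponding class vectors. Let $\varphi^\nu=\int\varphi^{\cR}\,d\nu(\cR)$. This is an invariant state. Measuring it in the basis of configurations and reading off the represented rods recovers $\nu$, and so $\nu\mapsto\varphi^\nu$ is injective.

Every pattern appearing in the definition of the projector on an edge has a bad letter whose rod contains that edge. So the projector has expectation zero in $\varphi^{\cR}$ when the edge does not lie in a rod of $\cR$. It also has expectation zero when the edge does lie in a rod of $\cR$, because the rod has only one bad letter and its class vectors are invariant under moves. Hence $\varphi^\nu$ is a ground state.

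It remains to bound its entropy from below. Let $\cR_{\rm in}$ be the set of rods contained in $Q=Q_n$, and let $\cR_\partial$ be the set of the other rods which meet $Q$. Let $U$ be the set of sites of $Q$ not covered by $\cR_\partial$. Conditioned on $\cR_\partial$, the state on $Q$ is the product of a state on $Q\setminus U$ and a state on $U$. The latter is a mixture over $\cR_{\rm in}$ of maximally mixed states of ranks $g^{|U|-|\cR_{\rm in}|}$. These have orthogonal supports, since a configuration determines the rods which it represents. By concavity of $S$,
\[
S(\varphi^\nu_Q)\geq H_\nu(\cR_{\rm in}\mid\cR_\partial)+\mathbb E_\nu\left(|U|-|\cR_{\rm in}|\right)\log g,
\]
where $H_\nu$ is Shannon entropy. Both $H_\nu(\cR_\partial)$ and $|Q\setminus U|$ are $O(n)$. Dividing by $n^2$, and using (\ref{variational}) and Lemma~\ref{rods}, we get
\[
h(\varphi^\nu)\geq h(\nu)+(1-\rho(\nu))\log g=\log g+P(1/g)=h(\Pi).
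\]
This proves the theorem for $d=2$.

For $d>2$, use the zero projector in the directions $e_3,\dots,e_d$. The entropy of the system is unchanged, and independent copies of $\varphi^\nu$ on the parallel planes form a ground state of maximal entropy.
\end{proof}

\section{Comparison with existing sufficient conditions for counting and uniqueness}\label{comparison}

We now set our results beside the positive results in the literature.

\begin{example}
For Boolean formulas whose clauses have about $k$ variables, Moitra \cite{Mo} approximates the number of solutions in polynomial time when each variable is in at most $2^{\delta k}$ clauses, for an absolute constant $\delta>0$. The exponent was later improved, and the result extended to general constraints (\cite{JPV}, \cite{HWY}, \cite{WY}). The problem becomes NP-hard at degrees of order $2^{k/2}$ \cite{BGGGS}. For rank one projectors, solutions are still guaranteed up to degrees of order $2^k/k$ \cite{AKS}. By Theorem~\ref{mainresult}(ii), however, counting them is hard at degree $2k+1$.
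\end{example}

\begin{example}
Mann and Waite \cite{MW} use a cluster expansion to obtain a fully polynomial time approximation scheme for $\dim K$ when the projectors commute and $p$ is small enough in terms of $D$. For general projectors they give such a scheme under a global stability condition on inclusion--exclusion, and a weaker kind of approximation under a spectral gap assumption. Theorem~\ref{mainresult}(A) shows that some extra hypothesis is unavoidable.
\end{example}

\begin{example}
The algorithm of \cite{GS} prepares a ground state in the local lemma regime, in time polynomial in the size of the instance and the inverse of the uniform gap. By Theorem~\ref{mainresult}(B) and (C), no algorithm with such a running time can prepare the uniform mixture of ground states, unless $\mathrm{NP}\subseteq\mathrm{BQP}$.
\end{example}

On $\zz^d$, the relevant sufficient condition is the following.

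\begin{theorem}[\cite{P}]\label{pavlov}
Let $\beta_d=3^{-6}2^{-24}d^{-17}$. Every nearest neighbor $\zz^d$ shift of finite type with alphabet $A$ and topological entropy greater than $\log|A|-\beta_d$ has a unique measure of maximal entropy.
\end{theorem}

It extends to commuting projectors, so noncommutativity is essential in Theorem~\ref{nonunique}.

\begin{proposition}\label{commuting}
If the projectors on all edges of a nearest neighbor $\zz^d$ system $\Pi$ commute and $h(\Pi)>\log q-\beta_d$, then $\Pi$ has a unique ground state of maximal entropy.
\end{proposition}

\begin{proof}
Suppose first that the projectors are diagonal, so that they define a shift of finite type $X$. Every invariant measure on $X$ is a ground state. Let $\varphi$ be a ground state of maximal entropy. Its diagonal part $\mu$ is an invariant measure on $X$.

Fix a cube $Q$, tile a large cube by copies of $Q$, and remove the off-diagonal entries on one tile at a time. Each step raises the entropy by the relative entropy between the states before and after the step. The marginal on a tile is not changed by the steps at other tiles, so by monotonicity of relative entropy, each increase is at least $S(\varphi_Q\|\mu_Q)$. Hence
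\[
h(\Pi)\geq h(\mu)\geq h(\varphi)+S(\varphi_Q\|\mu_Q)/|Q|.
\]
Since $h(\varphi)=h(\Pi)$, it follows that $\varphi=\mu$. So $X$ has topological entropy $h(\Pi)$, the ground states of maximal entropy are its measures of maximal entropy, and Theorem~\ref{pavlov} applies.

In general we use the structure theorem of Bravyi and Vyalyi \cite{BV} for commuting two-site operators. It gives a decomposition
\[
\cc^A=\bigoplus_a\Big(W_a^0\otimes\bigotimes_{\delta\in\{\pm e_1,\dots,\pm e_d\}}W_a^\delta\Big)
\]
such that the projector on the edge leaving a site in direction $\delta$ preserves each summand at that site and acts there only on the factor $W_a^\delta$. Fix orthonormal bases of all the factors. For each $i,a,a'$, choose a unitary on $W_a^{e_i}\otimes W_{a'}^{-e_i}$ which makes the corresponding block of the $i$th projector diagonal. Their direct sum over $a,a'$ is a unitary on each edge in direction $e_i$, which commutes with the unitaries and projectors of all other edges.

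Conjugation by all of these unitaries is a translation-invariant automorphism of finite range. It changes the entropy of a state on $Q_n$ by $O(n^{d-1})$, and so preserves $h$. It carries $\Pi$ to a diagonal system on an alphabet of the same size, and the first case applies.
\end{proof}

\section{Optimal entropy deficit for uniqueness}\label{optimal}

As in the classical case, one can ask how close to full the entropy must be to force uniqueness.

\begin{definition}
Let $\alpha_d^{\rm qu}$ be the infimum of $\log q-h(\Pi)$ over all nearest neighbor $\zz^d$ systems with more than one ground state of maximal entropy.
\end{definition}

The classical analogue of this number is positive in every dimension, by Theorem~\ref{pavlov}.

\begin{theorem}
We have $\frac12\log\frac97\leq\alpha_1^{\rm qu}\leq\log2$, and $\alpha_d^{\rm qu}=0$ for every $d\geq2$.
\end{theorem}

\begin{proof}
The statement for $d\geq2$ is Theorem~\ref{nonunique}. The upper bound for $d=1$ comes from the union of two disjoint full shifts of equal size, as in \cite{P}. For the lower bound we use a dimension recursion like that of \cite{MFGNOS}, followed by an entropy argument in the spirit of \cite{Bo}.

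Suppose that $d=1$ and $h=h(\Pi)>\log q-\frac12\log\frac97$. Let the projector have relative rank $p$, and put $a_n=\dim K_{Q_n}$ and $a_0=1$. Since $2h\leq\log a_2=\log(q^2(1-p))$, we have $p<2/9$. Write $p=\theta(1-\theta)$ with $2/3<\theta\leq1$.

For $m,n\geq1$, the ground space on $m+n$ sites is the kernel of the middle projector on $K_{Q_m}\otimes K_{Q_n}$. This space is contained in $K_{Q_{m-1}}\otimes\cc^A\otimes\cc^A\otimes K_{Q_{n-1}}$, on which the middle projector has rank $pq^2a_{m-1}a_{n-1}$. Therefore
\begin{equation}\label{glue}
a_{m+n}\geq a_ma_n-pq^2a_{m-1}a_{n-1}.
\end{equation}
Taking $n=1$, induction gives $a_m\geq\theta qa_{m-1}$ for all $m\geq1$, because $1-p/\theta=\theta$. Substituting this into (\ref{glue}) gives $a_{m+n}\geq\kappa a_ma_n$, where $\kappa=2-1/\theta>1/2$. The sequence $\kappa a_n$ is then supermultiplicative, and so
\begin{equation}\label{upper}
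\log a_n\leq hn+\log(1/\kappa)\qquad\text{for all }n.
\end{equation}

The ground states of maximal entropy form a compact face of the set of invariant states. If there is more than one, then there are two distinct ergodic ones, $\varphi$ and $\varphi'$. Some local observable has different expectations in them, and measuring its average over $Q_n$ distinguishes them with error probability tending to $0$. By Holevo's bound,
\[
S\left(\frac{\varphi_{Q_n}+\varphi'_{Q_n}}2\right)\geq\frac{S(\varphi_{Q_n})+S(\varphi'_{Q_n})}2+\log2-o(1)\geq hn+\log2-o(1).
\]
The left side is at most $\log a_n$. Since $1/\kappa<2$, this contradicts (\ref{upper}).
\end{proof}

Two questions remain. The gap $\gamma$ in Theorem~\ref{mainresult} depends on $q$ or $k$, and we do not know whether counting becomes tractable when $p$ is small in terms of both $D$ and the uniform gap. We also do not know whether the degree $2k+1$ in Theorem~\ref{mainresult}(ii) can be replaced by a constant.

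\begin{thebibliography}{99}

\bibitem{AK} P. Alimonti and V. Kann, \emph{Some APX-completeness results for cubic graphs}, Theoret. Comput. Sci. 237 (2000), 123--134.

\bibitem{AKS} A. Ambainis, J. Kempe and O. Sattath, \emph{A quantum Lov\'asz local lemma}, J. ACM 59 (2012), Art. 24.

\bibitem{BO} C. D. Batista and G. Ortiz, \emph{Quantum phase diagram of the $t$--$J_z$ chain model}, Phys. Rev. Lett. 85 (2000), 4755--4758.

\bibitem{BGGGS} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg, H. Guo and D. \v{S}tefankovi\v{c}, \emph{Approximation via correlation decay when strong spatial mixing fails}, SIAM J. Comput. 48 (2019), 279--349.

\bibitem{Bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974), 193--202.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, vols. 1 and 2, 2nd ed., Springer, 1987 and 1997.

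\bibitem{BT} S. Bravyi and B. Terhal, \emph{Complexity of stoquastic frustration-free Hamiltonians}, SIAM J. Comput. 39 (2009), 1462--1485.

\bibitem{BV} S. Bravyi and M. Vyalyi, \emph{Commutative version of the local Hamiltonian problem and common eigenspace problem}, Quantum Inf. Comput. 5 (2005), 187--215.

\bibitem{DG} M. Disertori and A. Giuliani, \emph{The nematic phase of a system of long hard rods}, Comm. Math. Phys. 323 (2013), 143--175.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem{GS} A. Gily\'en and O. Sattath, \emph{On preparing ground states of gapped Hamiltonians: an efficient quantum Lov\'asz local lemma}, FOCS 2017.

\bibitem{HLSZ} K. He, Q. Li, X. Sun and J. Zhang, \emph{Quantum Lov\'asz local lemma: Shearer's bound is tight}, STOC 2019.

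\bibitem{HWY} K. He, C. Wang and Y. Yin, \emph{Deterministic counting Lov\'asz local lemma beyond linear programming}, SODA 2023.

\bibitem{JPV} V. Jain, H. T. Pham and T. D. Vuong, \emph{Towards the sampling Lov\'asz local lemma}, FOCS 2021.

\bibitem{LV} M. Luby and E. Vigoda, \emph{Fast convergence of the Glauber dynamics for sampling independent sets}, Random Structures Algorithms 15 (1999), 229--241.

\bibitem{MW} R. L. Mann and G. Waite, \emph{Approximate counting in local lemma regimes}, preprint, 2025.

\bibitem{Mo} A. Moitra, \emph{Approximate counting, the Lov\'asz local lemma, and inference in graphical models}, J. ACM 66 (2019), Art. 10.

\bibitem{MFGNOS} R. Movassagh, E. Farhi, J. Goldstone, D. Nagaj, T. J. Osborne and P. W. Shor, \emph{Unfrustrated qudit chains and their ground states}, Phys. Rev. A 82 (2010), 012318.

\bibitem{P} R. Pavlov, \emph{Shifts of finite type with nearly full entropy}, arXiv:1301.0854.

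\bibitem{Ru} D. Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{SMLM} O. Sattath, S. C. Morampudi, C. R. Laumann and R. Moessner, \emph{When a local Hamiltonian must be frustration-free}, Proc. Natl. Acad. Sci. USA 113 (2016), 6433--6437.

\bibitem{WY} C. Wang and Y. Yin, \emph{A sampling Lov\'asz local lemma for large domain sizes}, FOCS 2024.

\end{thebibliography}

\end{document}
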